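\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sn}{\mathbb{S}^{N-1}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title{\bf A short proof of the sharp asymptotics in the multidimensional nonlocal Fisher-KPP equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Roquejoffre and Zhang have located, up to $o(1)$ and in every direction, the front of the Fisher-KPP equation in $\R^N$ with an even, compactly supported, possibly anisotropic dispersal kernel. We give a short proof of their theorem. The behaviour at the diffusive scale is found by integrating the equation against a few explicit functions, and one quadratic polynomial carries it to the front. No Dirichlet heat kernel and no Sobolev estimates are needed. The constant term in the front position is expressed through the limit of a weighted first moment of the solution.
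\end{abstract}

\section{Introduction and main results}

\subsection{Model and question}
Let $N\ge1$ and let $u$ solve
\begin{equation}\label{kpp}
u_t=\ck*u-u+f(u),\quad t>0,\ x\in\R^N,\qquad u(0,\cdot)=u_0 .
\end{equation}
The kernel $\ck\in C^1_c(\R^N)$ is nonnegative, even and of unit mass. The datum $u_0\in C_c^1(\R^N)$ is nonzero, with values in $[0,1]$. The function $f\in C^1([0,1])$ is of the Fisher-KPP type:
\[
f(0)=f(1)=0,\qquad f>0\ \text{on }(0,1),\qquad f'(0)>0,\qquad f'\le f'(0),
\]
and $f(s)\ge f'(0)s-Ms^2$ for small $s$. After enlarging $M$, we may say that
\begin{equation}\label{g}
g(s):=f'(0)s-f(s)\ \text{ is nondecreasing, and }\ 0\le g(s)\le Ms^2\ \text{ on }[0,1].
\end{equation}
Equation \eqref{kpp} obeys the comparison principle, and $u$ is a $C^1$ function with values in $[0,1]$. The problem is to find, with an error that vanishes as $t\to+\infty$, where $u(t,\cdot)$ passes from $1$ to $0$ along a given ray, and with which profile.

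\subsection{Known results}
\subsubsection{One space dimension}
For $u_t=u_{xx}+f(u)$, Bramson \cite{Br} shows that the front sits at $c^*t-\frac{3}{2\lambda^*}\ln t+x_\infty+o(1)$. A PDE proof is due to Nolen, Roquejoffre and Ryzhik \cite{NRR}, following \cite{HNRR}. For nonlocal diffusion, A\"idekon \cite{Ai} treats branching random walks, Graham \cite{Gr} obtains the position up to $O(1)$ for general $f$, and Roquejoffre \cite{Ro} obtains it up to $o(1)$.

\subsubsection{Several dimensions, second order operators}
G\"artner \cite{Ga} finds that $3$ is to be replaced by $N+2$, and Roquejoffre, Rossi and Roussier-Michon \cite{RRR} prove that the bounded remainder converges. In periodic media the speed along a ray is given by the formula of Freidlin and G\"artner \cite{FG}. Shabani \cite{Sh} shows that this formula has only one minimiser, and computes the logarithmic delay up to $O(1)$.

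\subsubsection{Several dimensions, nonlocal operators}
On $\mathbb Z^N$, Hu \cite{Hu} and Hu and Wang \cite{HW} obtain the position up to $O(1)$ along coordinate axes, and upper bounds in all directions. The expansion up to $o(1)$ for \eqref{kpp} is the theorem of Roquejoffre and Zhang \cite{RZ}, which we reprove here. Their argument rests on a refined expansion of the heat kernel, an approximate Dirichlet kernel, bounds beyond the diffusive zone, two successive families of sub- and supersolutions, and estimates for the derivatives of $u$ of all orders.

\subsection{Travelling waves}
Set
\[
\Phi(p)=\int_{\R^N}\ck(x)\ee^{p\cdot x}\md x-1+f'(0),\qquad c^*(n)=\min_{\lambda>0}\frac{\Phi(\lambda n)}{\lambda}\quad(n\in\sn),
\]
and let $\lambda^*(n)$ be the only point where the minimum is reached. As in \cite{RZ}, we take the minimal wave as known. Namely, there is a decreasing $C^1$ function $U_{c^*(n)}$, with limits $1$ at $-\infty$ and $0$ at $+\infty$, such that $U_{c^*(n)}(x\cdot n-c^*(n)t)$ solves \eqref{kpp} and, after a translation,
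\begin{equation}\label{tail}
\lim_{z\to+\infty}\frac{U_{c^*(n)}(z)}{z\,\ee^{-\lambda^*(n)z}}=1 .
\end{equation}
See Carr and Chmaj \cite{CC}, and also \cite{CDM,FT}. No other result on front propagation is used below.

\subsection{Results}
For $e\in\sn$, the Freidlin-G\"artner speed is
\begin{equation}\label{fg}
w^*(e)=\min_{n\in\sn,\ n\cdot e>0}\frac{c^*(n)}{n\cdot e}.
\end{equation}
The minimiser is unique (Lemma \ref{l:min}) and is denoted by $n_e$.

\begin{theorem}\label{t1}
For every $e\in\sn$ there is $s_\infty(e)\in\R$ such that, for all large $t$,
\[
\Big\{u(t,\cdot)\ge\frac12\Big\}\cap\R_+e=[0,Z_e(t)e],\qquad
Z_e(t)=w^*(e)t-\frac{N+2}{2\lambda^*(n_e)\,e\cdot n_e}\ln t+s_\infty(e)+o(1).
\]
\end{theorem}

This will be deduced from the convergence to the wave in the tubes
\[
\cT_\rho=\{x\in\R^N:\ \mathrm{dist}(x,\R_+e)\le\rho\}.
\]

\begin{theorem}\label{t2}
Let $e\in\sn$, and write $n=n_e$, $c=c^*(n)$, $\lambda=\lambda^*(n)$, $U=U_{c^*(n)}$. There is $\kappa_e>0$ such that, for every $\rho>0$,
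\begin{equation}\label{conv}
\lim_{t\to+\infty}\ \sup_{x\in\cT_\rho}\big|u(t,x)-U\big(x\cdot n-X_e(t)\big)\big|=0,\qquad
X_e(t)=ct-\frac{N+2}{2\lambda}\ln t+\frac{\ln\kappa_e}{\lambda}.
\end{equation}
With $H=\int_{\R^N} xx^T\ck(x)\ee^{\lambda x\cdot n}\md x$, the constant is
\begin{equation}\label{kappa}
\kappa_e=\frac{2}{(2\pi)^{N/2}\sqrt{\det H}\;n^THn}\ \lim_{t\to+\infty}\int_{\R^N}(x\cdot n-ct)\,\ee^{\lambda(x\cdot n-ct)}u(t,x)\md x .
\end{equation}
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{RZ}. In \eqref{conv} all distances are measured along $n$, which is the form derived in \cite[Section 6]{RZ}. Dividing by $e\cdot n$ gives distances along $e$.

\subsection{Organisation of the paper}
Section \ref{s2} passes to the moving frame and removes the exponential decay. Section \ref{s3} shows that the new unknown has a mass $O(t^{-1/2})$ and a first moment with a positive limit. Section \ref{s4} deduces that it looks like a dipole solution of the heat equation at the scale $\sqrt t$. Section \ref{s5} proves the two theorems.

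Two features make the proof short. First, the moments are computed on the nonlinear equation in the whole space, so that no Dirichlet problem has to be approximated. Second, the comparison with the wave starts at a distance of order $\sqrt t$ from the front, whereas in \cite{NRR,RZ} it starts at a distance equal to a small power of $t$. Convergence at the diffusive scale is then enough, without a rate and without control at infinity.

Several ideas are borrowed. The change of unknown, the principle that the diffusive zone selects the shift, and the use of the monotonicity of $g$ come from \cite{HNRR,NRR,RZ}. Lemma \ref{l:min} is in \cite{RZ}, after \cite{Sh}. Identities for exponentially weighted integrals were used to compute front positions by Berestycki, Brunet and Derrida \cite{BBD}, and our first moment is a deterministic relative of the derivative martingale of Lalley and Sellke \cite{LS}. A lattice version of the mass bound appears in \cite{HW}. For a linear nonlocal equation on a half-line, Cort\'azar, Elgueta, Quir\'os and Wolanski \cite{CEQW} identify a dipole by its first moment and match it with a steady state. Upgrading a weak limit by means of the free local limit theorem is a device used by Denisov and Wachtel \cite{DW}. Bending a planar solution by a small explicit function is customary in free boundary problems, see for instance \cite{DS}.

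\medskip
\noindent{\bf Notation.} Integrals with no domain are over $\R^N$, and $s^\pm=\max(\pm s,0)$. The constants $C$ may depend on $\ck$, $f$, $u_0$ and $e$.

\section{Spreading speeds and the moving frame}\label{s2}

\subsection{The minimiser}
\begin{lemma}\label{l:min}
The minimum in \eqref{fg} is reached at a single vector $n_e$, and
\begin{equation}\label{drift}
\int x\,\ck(x)\ee^{\lambda^*(n_e)x\cdot n_e}\md x=w^*(e)e .
\end{equation}
\end{lemma}
\begin{proof}
Since $\ck$ is even, $\Phi(p)\ge f'(0)+\frac12\int\ck(x)(p\cdot x)^2\md x$. Hence $\Phi(p)/(p\cdot e)$ has a minimum on $\{p\cdot e>0\}$. Writing $p=\lambda n$, we see that this minimum is $w^*(e)$, and that it is reached exactly at the points $\lambda^*(n)n$ with $n$ a minimiser in \eqref{fg}. These points are the zeros of $\Phi(p)-w^*(e)\,p\cdot e$, which is nonnegative and strictly convex on $\R^N$. So there is only one of them, and the gradient vanishes there. This is \eqref{drift}.
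\end{proof}

From now on $e$ is fixed, $w=w^*(e)$, and $n,c,\lambda,U,H$ are as in Theorem \ref{t2}. Thus $c=w\,e\cdot n$.

\subsection{Rough bounds for $u$}
The following facts are classical; we include their proof.

\begin{lemma}\label{l:rough}
{\rm(i)} For each $\mu>0$ we have $u(t,x)\le C_\mu\ee^{C_\mu t-\mu|x|}$. Consequently, $\int u(t,x)\md x\le C(1+t)^N$.

{\rm(ii)} We have $u>0$ for $t>0$, and $u(t,\cdot)\to1$ locally uniformly as $t\to+\infty$.
\end{lemma}
\begin{proof}
For (i), compare $u$ with the solutions $C_\mu\ee^{t\Phi(p)-p\cdot x}$, $|p|=\mu$, of the linearised equation, and use $u\le1$.

Positivity follows from $u\ge\ee^{-t}\sum_j\frac{t^j}{j!}\ck^{*j}*u_0$, because $\ck*\ck>0$ near $0$. Let $\theta\in(0,1)$, and take $\delta\in(0,1)$ with $f(s)\ge2\delta s$ on $[0,\theta]$. Set $\chi(x)=(r^2-|x|^2)^+$ and $S=\int|y|^2\ck(y)\md y$. For $|x|<r$ we have $\chi(x-y)=(\chi(x)+2x\cdot y-|y|^2)^+$, whence
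\[
\ck*\chi(x)\ge\chi(x)-S\qquad\text{and}\qquad\ck*\chi(x)\ge2\int\ck(y)(x\cdot y)^+\md y-S\ge\frac{|x|}{C}-S .
\]
Use the first inequality where $\chi\ge S/\delta$ and the second where $0<\chi<S/\delta$. For large $r$, this gives $\ck*\chi\ge(1-\delta)\chi$ everywhere. Therefore $\min(\theta,\eps\ee^{\delta t})\,r^{-2}\chi(x-x_0)$ is a subsolution of \eqref{kpp}. If $\eps$ is small, it lies below $u$ at $t=1$ for all $x_0$ in a given compact set. So $u(t,\cdot)\ge\theta$ on that set for large $t$.
\end{proof}

\subsection{Reformulation in the direction $e$}
We choose coordinates in which the effective diffusion is isotropic. The matrix $H$ is positive definite. With $d=\frac12n^THn$, the vector $(H/2d)^{1/2}n$ has unit length. Multiplying $(H/2d)^{1/2}$ on the right by a suitable orthogonal matrix, we obtain $A$ such that
\[
2d\,AA^T=H,\qquad A^Tn=e_1=(1,0,\dots,0).
\]
Write $x=twe+Ay$, so that $y_1=x\cdot n-ct$, and set
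\[
v(t,y)=\ee^{\lambda y_1}u(t,twe+Ay),\qquad J(y)=|\det A|\,\ee^{\lambda y_1}\ck(Ay),\qquad a=\int J,\qquad b=\int yJ(y)\md y .
\]
Let $J$ be supported in $B_R(0)$. We have $\int yy^TJ(y)\md y=2d\,I$, and \eqref{drift} reads $Ab=we$. In particular,
\begin{equation}\label{disp}
\lambda b_1=\lambda c=\Phi(\lambda n)=a-1+f'(0).
\end{equation}
With these relations, \eqref{kpp} becomes
\begin{equation}\label{v}
v_t=Lv-\cF(y,v),\qquad \cF(y,v)=\ee^{\lambda y_1}g(\ee^{-\lambda y_1}v),
\end{equation}
where
\[
L\phi(y)=(J*\phi-a\phi+b\cdot\nabla\phi)(y)=\int J(\eta)\big[\phi(y-\eta)-\phi(y)+\eta\cdot\nabla\phi(y)\big]\md\eta .
\]
We write $F(t,y)=\cF(y,v(t,y))$ and $v_0=v(0,\cdot)$.

\subsection{The operator $L$}
The adjoint $L^*$ is obtained by changing $\eta$ into $-\eta$ inside the bracket. By Taylor's formula,
\begin{equation}\label{taylor}
|L\phi-d\Delta\phi|+|L^*\phi-d\Delta\phi|\le C\|D^3\phi\|_\infty .
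\end{equation}
In particular, $L=d\Delta$ on quadratic polynomials.

We use the maximum principle in its simplest form. If $\zeta$ is $C^1$, and $\zeta(t,y)\ge\zeta(t',y')$ whenever $|y'-y|\le R$ and $t'\le t$ is close to $t$, then
\begin{equation}\label{mp}
(\partial_t-L)\zeta(t,y)\ge0 .
\end{equation}

Next, if $\phi\in C^1(\R^N)$ has a bounded gradient, then
\begin{equation}\label{dual}
\frac{\mathrm d}{\mathrm dt}\int\phi\,v=\int(L^*\phi)\,v-\int\phi\,F .
\end{equation}
Indeed, the equation for $v(t,y-tb)$ has no gradient term, and Lemma \ref{l:rough}\,(i) allows us to differentiate $\int\phi(y-tb)v(t,y-tb)\md y$ under the integral sign.

Finally, the semigroup
\begin{equation}\label{series}
\ee^{tL}\phi(y)=\ee^{-at}\sum_{j\ge0}\frac{t^j}{j!}(J^{*j}*\phi)(y+tb)
\end{equation}
is the convolution with a probability measure. As $F\ge0$, we have
\begin{equation}\label{sub}
0\le v(t,\cdot)\le\ee^{(t-s)L}v(s,\cdot)\le\|v(s,\cdot)\|_\infty\le\|v_0\|_\infty\qquad(0\le s\le t).
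\end{equation}
By \eqref{g}, $F\le M\ee^{-\lambda y_1}v^2$. Together with $u\le1$ and \eqref{sub}, this gives
\begin{equation}\label{F}
v\le\ee^{\lambda y_1},\qquad 0\le F\le C\min(1,\ee^{-\lambda y_1})\,v .
\end{equation}

\section{The mass and the first moment}\label{s3}
Let $\cM(t)=\int v(t,y)\md y$. Since $L^*1=L^*y_1=0$, identity \eqref{dual} gives
\begin{equation}\label{mom}
\cM'=-\int F\le0,\qquad \frac{\mathrm d}{\mathrm dt}\int y_1v=-\int y_1F .
\end{equation}
By \eqref{F}, mass is absorbed mostly near $\{y_1=0\}$, where its loss hardly affects the first moment. The next proposition makes this quantitative.

\begin{proposition}\label{p:mom}
We have $\cM(t)\le C(1+t)^{-1/2}$ and $\int_0^\infty\!\!\int|y_1|F<+\infty$. Moreover,
\begin{equation}\label{m}
m:=\lim_{t\to+\infty}\int y_1v(t,y)\md y=\int y_1v_0-\int_0^\infty\!\!\int y_1F\ >\ 0 .
\end{equation}
\end{proposition}

\begin{proof}
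Introduce the nondecreasing function $\displaystyle\Lambda(t)=1+\int_0^t\frac{\cM(s)}{1+s}\md s$.

\medskip\noindent{\bf Step 1. The mass controls the first moment.}
Lemma \ref{l:rough}\,(i) says that $\int\ee^{-\lambda y_1}v\le C(1+t)^N$. By \eqref{F} and the boundedness of $\cM$,
\[
\int\ee^{\lambda|y_1|}F\le C\int(1+\ee^{-\lambda y_1})v\le C(1+t)^N .
\]
Let $\ell(t)=\frac{N+2}{\lambda}\ln(1+t)$. The inequality $s^+\le\ell+\lambda^{-1}\ee^{\lambda(s-\ell)}$, used with $s=|y_1|$ and with $s=-y_1$, yields
\begin{equation}\label{slab}
\int|y_1|F\le-\ell\cM'+\frac{C}{(1+t)^2},\qquad \int y_1^-v\le\ell\cM+\frac{C}{(1+t)^2}.
\end{equation}
Integrate the first inequality by parts on $(0,t)$ and add the second. The terms $\ell(t)\cM(t)$ cancel, and the right side is at most $C+\int_0^t\ell'\cM\le C\Lambda(t)$. As $|y_1|=y_1+2y_1^-$, we then get from \eqref{mom}
\begin{equation}\label{step1}
\int_0^t\!\!\int|y_1|F+\int|y_1|v(t,y)\md y\le C\Lambda(t).
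\end{equation}

\noindent{\bf Step 2. The first moment controls the mass.}
For large $T$, take $\phi(y)=\sqrt T\big(1-\cos(y_1/\sqrt T)\big)$. Then $0\le\phi\le|y_1|$ and, by \eqref{taylor},
\[
L^*\phi=\frac d{\sqrt T}-\frac dT\,\phi+O\Big(\frac1T\Big)\ge\frac d{2\sqrt T}-\frac dT|y_1| .
\]
Integrating \eqref{dual} on $(0,T)$ and using \eqref{step1}, we find
\[
\frac d{2\sqrt T}\int_0^T\cM\le\int|y_1|v(T,y)\md y+\frac dT\int_0^T\!\!\int|y_1|v+\int_0^T\!\!\int|y_1|F\le C\Lambda(T).
\]
Since $\cM$ is nonincreasing, $\cM(T)\le C\Lambda(T)/\sqrt T$.

Now $\Lambda(T)=O(\ln T)$ because $\cM$ is bounded. Hence $\cM(T)=O(T^{-1/2}\ln T)$, and so $\Lambda$ is in fact bounded. This proves the first two claims and, through \eqref{mom}, the equality in \eqref{m}. By \eqref{slab} we also have $\int y_1^-v\to0$, so that $\int y_1^+v\to m$.

\medskip\noindent{\bf Step 3. The limit is positive.}
Let $\nu=\lambda/2$, $q>0$, and
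\[
h(y)=\nu s-1+\ee^{-\nu s},\qquad s=(y_1-q)^+ .
\]
This function is $C^1$ and convex, and $0\le h\le\nu s\le\nu y_1^+$. By convexity, the integrand defining $L^*h$ is nonnegative. If $y_1\ge q$, keeping only the part $\{\eta_1>0\}$ of the integral gives
\[
L^*h(y)\ge\frac{\nu^2}2\ee^{-\nu(s+R)}\int_{\eta_1>0}\eta_1^2J(\eta)\md\eta,
\qquad\text{while}\qquad
\ee^{-\lambda y_1}h(y)\le\ee^{-\lambda q}\,\nu s\,\ee^{-2\nu s}\le\ee^{-\lambda q}\ee^{-\nu s}.
\]
If $y_1<q$, then $h(y)=0$. In view of \eqref{F}, we can thus fix $q$ so large that $(L^*h)v\ge hF$ everywhere. By \eqref{dual}, $\int hv$ is nondecreasing in time, and $\nu m\ge\int h(y)v(1,y)\md y>0$.
\end{proof}

We set
\[
\kappa_e=\frac{m}{d\,(4\pi d)^{N/2}} .
\]
Since $|\det A|=(2d)^{-N/2}\sqrt{\det H}$, this agrees with \eqref{kappa}.

\section{Convergence ahead of the front}\label{s4}
Let $G_\tau(\xi)=(4\pi d\tau)^{-N/2}\ee^{-|\xi|^2/(4d\tau)}$, and define
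\[
v_T(\tau,\xi)=T^{\frac{N+1}2}v(T\tau,\sqrt T\xi),\qquad
W(\tau,\xi)=\frac{m\,\xi_1^+}{d\,\tau}G_\tau(\xi)=\kappa_e\,\xi_1^+\,\tau^{-\frac{N+2}2}\ee^{-\frac{|\xi|^2}{4d\tau}} .
\]

\begin{theorem}\label{t:dipole}
As $T\to+\infty$, $v_T\to W$ locally uniformly in $(0,+\infty)\times\R^N$.
\end{theorem}

We first obtain weak convergence from \eqref{dual}. To make it pointwise, we let the linear flow act during a short rescaled time.

\subsection{The linear equation}
All we need about $\ee^{tL}$ is the classical local central limit theorem, see \cite[Chapter XV]{Fe}, in the following form.

\begin{lemma}\label{l:llt}
There is a function $\omega(t)$, tending to $0$ as $t\to+\infty$, such that for all $\phi\in L^1\cap L^\infty(\R^N)$,
\[
\|\ee^{tL}\phi-G_t*\phi\|_\infty\le\omega(t)\,t^{-N/2}\|\phi\|_1+(1+at)\ee^{-at}\|\phi\|_\infty .
\]
\end{lemma}
\begin{proof}
The terms $j=0,1$ of \eqref{series} account for the last term. The others add up to $p_t*\phi$, where
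\[
\widehat{p_t}(k)=\int\ee^{-\ii k\cdot y}p_t(y)\md y=\ee^{t(\ii b\cdot k-a)}\big(\ee^{t\widehat J(k)}-1-t\widehat J(k)\big).
\]
It suffices to show that $\|\widehat{p_t}-\ee^{-dt|k|^2}\|_1=o(t^{-N/2})$. On a small ball $\{|k|\le\delta\}$ we have $\widehat{p_t}=\ee^{t(-d|k|^2+O(|k|^3))}+O(t\ee^{-at})$, and dominated convergence applies in the variable $\sqrt t\,k$. Outside this ball, $|\widehat J|\le a-\gamma$ for some $\gamma>0$. Hence $|\widehat{p_t}|\le t^2\ee^{-\gamma t}|\widehat J|^2$ there, and $\widehat J\in L^2$.
\end{proof}

Use \eqref{sub} with $s=t/2$, this lemma and the bound on $\cM$. We obtain $\|v(t,\cdot)\|_\infty\le Ct^{-(N+1)/2}$. Therefore
\begin{equation}\label{bounds}
\|v_T(\tau,\cdot)\|_1\le C\tau^{-\frac12},\qquad\|v_T(\tau,\cdot)\|_\infty\le C\tau^{-\frac{N+1}2}.
\end{equation}

\subsection{Weak convergence}
\begin{lemma}\label{l:weak}
For each $\tau>0$, $v_T(\tau,\cdot)\to W(\tau,\cdot)$ weakly in $L^2(\R^N)$.
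\end{lemma}
\begin{proof}
Fix $k=(k_1,k')\in\R^N$, write $y=(y_1,y')$, and take
\[
\phi_T(y)=\sqrt T\sin\big(k_1y_1/\sqrt T\big)\,\ee^{-\ii k'\cdot y'/\sqrt T}.
\]
Then $|\phi_T|\le|k_1y_1|$ and $\phi_T\to k_1y_1$ pointwise. By \eqref{taylor}, $L^*\phi_T=-d|k|^2\phi_T/T+O(1/T)$. So \eqref{dual} gives
\[
\ee^{d|k|^2\tau}\int\phi_T\,v(T\tau,\cdot)=\int\phi_Tv_0-\int_0^{T\tau}\ee^{d|k|^2t/T}\Big(\int\phi_TF\Big)\md t+O\Big(\frac1T\int_0^{T\tau}\cM\Big).
\]
By Proposition \ref{p:mom} and dominated convergence, the right side tends to $k_1m$.

The Fourier transform at $k$ of $v_T(\tau,\xi_1,\xi')-v_T(\tau,-\xi_1,\xi')$ equals $-2\ii\int\phi_T\,v(T\tau,\cdot)$. It is bounded by \eqref{bounds}, and it tends to $-2\ii mk_1\ee^{-d|k|^2\tau}$. Hence, in the sense of distributions,
\[
v_T(\tau,\xi_1,\xi')-v_T(\tau,-\xi_1,\xi')\longrightarrow-2m\,\partial_{\xi_1}G_\tau(\xi)=\frac{m\,\xi_1}{d\,\tau}G_\tau(\xi).
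\]
By \eqref{F}, $v_T(\tau,\cdot)\to0$ locally uniformly in $\{\xi_1<0\}$. Thus $v_T(\tau,\cdot)\to W(\tau,\cdot)$ as distributions on $\{\xi_1\neq0\}$. This is enough, as the family is bounded in $L^2$ by \eqref{bounds}.
\end{proof}

\subsection{Proof of Theorem \ref{t:dipole}}
Since $W$ is continuous, we have to prove that $v_T(\tau_T,\xi_T)\to W(\tau,\xi)$ whenever $(\tau_T,\xi_T)\to(\tau,\xi)$ with $\tau>0$. Fix $\sigma\in(\tau/2,\tau)$, put $y_T=\sqrt T\xi_T$, and for $t\ge T\sigma$ let
\[
D(t,\cdot)=T^{\frac{N+1}2}\Big(\ee^{(t-T\sigma)L}v(T\sigma,\cdot)-v(t,\cdot)\Big).
\]
By \eqref{sub} and \eqref{bounds}, $0\le D\le C_0$, with $C_0$ independent of $\sigma$ and $T$. Lemma \ref{l:llt} and \eqref{bounds}, followed by Lemma \ref{l:weak}, give
\begin{equation}\label{free}
v_T(\tau_T,\xi_T)+D(T\tau_T,y_T)=\big(G_{\tau_T-\sigma}*v_T(\sigma,\cdot)\big)(\xi_T)+o(1)\longrightarrow\big(G_{\tau-\sigma}*W(\sigma,\cdot)\big)(\xi).
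\end{equation}
The last quantity tends to $W(\tau,\xi)$ as $\sigma\uparrow\tau$. So $\limsup v_T(\tau_T,\xi_T)\le W(\tau,\xi)$, which settles the case $\xi_1\le0$.

Suppose that $\xi_1=3\delta>0$. For large $T$, the ball $\{|y-y_T|\le\delta\sqrt T\}$ lies in $\{y_1\ge\delta\sqrt T\}$. In this ball, \eqref{F} gives $(\partial_t-L)D=T^{(N+1)/2}F<1/T$. The polynomial
\[
P(t,y)=\frac{C_0}{\delta^2T}\Big(|y-y_T|^2+2dN(t-T\sigma)\Big)+\frac{t-T\sigma}T
\]
satisfies $(\partial_t-L)P=1/T$. Moreover $P\ge D$ outside the ball, and also at $t=T\sigma$. By \eqref{mp}, $D-P$ has no positive maximum on $[T\sigma,T\tau_T]\times\R^N$. Hence
\[
0\le D(T\tau_T,y_T)\le\big(1+2dNC_0\delta^{-2}\big)(\tau_T-\sigma).
\]
Insert this in \eqref{free}, let $T\to+\infty$, and then let $\sigma\uparrow\tau$. \qed

\section{The final argument}\label{s5}

\subsection{From the diffusive zone to the front}
We work near a large time $T$ and freeze the logarithmic shift at that time, so that the wave remains an exact solution. Set
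\[
\ell_T=cT-X_e(T),\qquad z=x\cdot n-ct+\ell_T=x\cdot n-X_e(T)+c(T-t).
\]
Thus $\ee^{\lambda\ell_T}=T^{(N+2)/2}/\kappa_e$. Since $v$ is bounded,
\begin{equation}\label{crude}
u(t,x)\le CT^{\frac{N+2}2}\ee^{-\lambda z}\qquad\text{for all }t\ge0,\ x\in\R^N .
\end{equation}

\begin{proposition}\label{p:match}
Let $\eps>0$. If $T$ is large, then for $0\le T-t\le T^{1/6}$ and $|x-Twe|\le T^{1/6}$,
\[
U(z+\eps)-\eps\ee^{-\lambda z}\le u(t,x)\le U(z-\eps)+\eps\ee^{-\lambda z}.
\]
\end{proposition}

The idea is that a shift by $\eps$ changes the slope of $\ee^{\lambda z}U(z)$ at $+\infty$. In a box of size $\gamma\sqrt T$ with $\gamma$ small, this gain in slope pays for a quadratic correction, which in turn absorbs the error left by Theorem \ref{t:dipole}.

\begin{proof}
The three functions
\[
V(s,y)=\ee^{\lambda\ell_T}v(T+s,y-\ell_Te_1),\qquad\Psi_\pm(y)=\ee^{\lambda y_1}U(y_1\mp\eps)
\]
solve \eqref{v} and lie between $0$ and $\ee^{\lambda y_1}$. By Theorem \ref{t:dipole} and \eqref{tail}, locally uniformly in $\sigma>-1$ and $\xi\in\R^N$,
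\begin{equation}\label{slopes}
\frac{V(T\sigma,\sqrt T\xi)}{\sqrt T}\to\xi_1^+\,(1+\sigma)^{-\frac{N+2}2}\ee^{-\frac{|\xi|^2}{4d(1+\sigma)}},\qquad
\frac{\Psi_\pm(\sqrt T\xi)}{\sqrt T}\to\ee^{\pm\lambda\eps}\xi_1^+ .
\end{equation}
Let $Y$ be either $V-\Psi_+$ or $\Psi_--V$. Put $\beta=T^{1/5}$ and consider the compact set
\[
E=\big\{(s,y):\ s\le0,\ \ |y|^2-s\le4\gamma^2T,\ \ y_1\ge-2\beta\big\}.
\]
The factor of $\xi_1^+$ in the first limit of \eqref{slopes} equals $1$ at $(\sigma,\xi)=(0,0)$. So there is $\delta>0$ such that, for every small enough fixed $\gamma>0$,
\begin{equation}\label{gain}
Y\le-\delta y_1^++o(\sqrt T)\qquad\text{uniformly on }E.
\end{equation}
Let $B=N+1/d$, fix such a $\gamma$ with $2B\gamma\le\delta$, and define
\[
Q(s,y)=\frac{|y|^2-s+B(4\beta^2-y_1^2)}{\sqrt T},\qquad\text{so that}\quad(\partial_s-L)Q=\frac{-1-2dN+2dB}{\sqrt T}=\frac1{\sqrt T}.
\]
We claim that $Y\le Q$ on $E$ for large $T$.

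\medskip\noindent{\bf Step 1. The outer part of $E$.}
On $E$ we have $4\beta^2-y_1^2\ge-(y_1^+)^2\ge-2\gamma\sqrt T\,y_1^+$. Where $|y|^2-s\ge\gamma^2T$, it follows that $Q\ge\gamma^2\sqrt T-\delta y_1^+$, and $Q\ge Y$ by \eqref{gain}. Where $y_1\le-\beta$, we have $Y\le\ee^{-\lambda\beta}\le\beta^2/\sqrt T\le Q$.

\medskip\noindent{\bf Step 2. The inner part of $E$.}
Suppose that the maximum of $Y-Q$ on $E$ is positive. By Step 1, it is reached at a point where $|y|^2-s<\gamma^2T$ and $y_1>-\beta$. Hence \eqref{mp} applies, and at this point
\begin{equation}\label{contra}
(\partial_s-L)Y\ge T^{-1/2}.
\end{equation}
Writing $Y=V_1-V_2$ for the two solutions involved, we have $(\partial_s-L)Y=\cF(y,V_2)-\cF(y,V_1)$.
\begin{itemize}
\item If $y_1\le\beta$, then $Y>Q\ge0$. As $g$ is nondecreasing, $(\partial_s-L)Y\le0$.
\item If $y_1>\beta$, then $(\partial_s-L)Y\le M\ee^{-\lambda\beta}V_2^2=O(T\ee^{-\lambda\beta})$, by \eqref{g} and \eqref{slopes}.
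\end{itemize}
Both cases contradict \eqref{contra}, and the claim is proved.

\medskip\noindent{\bf Conclusion.}
Let $(t,x)$ be as in the statement, and write $t=T+s$, $x=twe+A(y-\ell_Te_1)$. Then $y_1=z$ and $V(s,y)=\ee^{\lambda z}u(t,x)$. Moreover $|s|+|y|=O(T^{1/6})$. So, for large $T$, the point $(s,y)$ is in $E$, and $Y\le Q=O(T^{-1/10})\le\eps$ there.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
We take $t=T$, so that $z=x\cdot n-X_e(T)$. For $x\in\cT_\rho$ we have $|x-Twe|\le C_\rho(|z|+\ln T)$, because $e\cdot n>0$. Fix $z_1>0$. Proposition \ref{p:match} applies in the range $-z_1\le z\le(\ln T)^2$. In the range $z\ge(\ln T)^2$, both $u$ and $U(z)$ tend to $0$ uniformly, by \eqref{crude}. Since $U$ is uniformly continuous,
\begin{equation}\label{ahead}
u(T,x)-U(z)\to0\quad\text{uniformly on }\cT_\rho\cap\{z\ge-z_1\},\qquad\text{for all }\rho,z_1>0 .
\end{equation}

Let $\eps>0$. As $U(-\infty)=1$, it remains to find $z_1$ such that $u(T,\cdot)\ge1-\eps$ on $\cT_\rho\cap\{z\le-z_1\}$ for large $T$. Let $\underline u$ solve \eqref{kpp} with a nonzero $C^1$ datum supported in $B_1(0)$ and with values in $[0,U(1)/2]$. By Lemma \ref{l:rough}\,(ii), there is $t_\eps$ such that $\underline u(t,0)\ge1-\eps$ for $t\ge t_\eps$.

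For large times, $c/2\le X_e'\le c$. So, if $x\in\cT_\rho$ and $|x|\ge r_0$ with $r_0$ large, there is a large time $t_x$ with $X_e(t_x)=x\cdot n$. By \eqref{ahead}, applied in $\cT_{\rho+1}$, we may assume that $u(t_x,\cdot)\ge U(1)/2$ on $B_1(x)$. If $z\le-ct_\eps$, then $T-t_x\ge t_\eps$, and the comparison principle gives
\[
u(T,x)\ge\underline u(T-t_x,0)\ge1-\eps .
\]
The points $|x|\le r_0$ are covered by Lemma \ref{l:rough}\,(ii). \qed

\subsection{Proof of Theorem \ref{t1}}
Let $z_0=U^{-1}(1/2)$. For large $T$, the function $r\mapsto u(T,re)$ exceeds $1/2$ at $r=0$ and tends to $0$ at $+\infty$. Let $x_T\in\R_+e$ be any point where $u(T,x_T)=1/2$. Theorem \ref{t2} shows that $x_T\cdot n-X_e(T)\to z_0$. This is the announced expansion for $|x_T|$, with
\[
s_\infty(e)=\frac{z_0+\lambda^{-1}\ln\kappa_e}{e\cdot n}.
\]
To see that the upper level set is a segment, it suffices to prove that $\partial_eu(T,x_T)$ has a negative limit for every choice of the points $x_T$. Indeed, for large $T$ the level $1/2$ can then only be crossed downwards, and so it is met only once.

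Differentiate \eqref{kpp} in the direction $e$, and integrate the resulting linear ODE at the point $x_T$, which lies outside the support of $u_0$:
\[
\partial_eu(T,x_T)=\int_0^T\exp\Big(\int_0^s\big[f'(u(T-\sigma,x_T))-1\big]\md\sigma\Big)\,(\partial_e\ck*u)(T-s,x_T)\md s .
\]
By \eqref{disp}, the exponential is at most $\ee^{(\lambda c-a)s}$. The convolution involves only points where $z=cs+O(1)$, and it is bounded by $C(1+s)^{3N+6}\ee^{-\lambda cs}$. This follows from Proposition \ref{p:match} and \eqref{tail} if $s\le T^{1/6}$, and from \eqref{crude} if $s\ge T^{1/6}$. So dominated convergence applies, and Proposition \ref{p:match} identifies the limit as
\[
(e\cdot n)\int_0^\infty\exp\Big(\int_0^s\big[f'(U(z_0+c\sigma))-1\big]\md\sigma\Big)\int\ck(\eta)\,U'(z_0+cs-\eta\cdot n)\md\eta\md s .
\]
This is negative, because $U'\le0$ and $U'$ does not vanish identically on any half-line. \qed

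\end{document}
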